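# A short proof of the Stucki–Schuhmacher bounds for Gibbs point processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stucki and Schuhmacher used Stein's method to bound the probability generating functional of a stationary, locally stable Gibbs point process. We prove their theorem at full strength directly from the definition of a Gibbs process. Both bounds come from differentiating the functional once along a line segment. The proof uses no Stein equation, Markov process, coupling or property of the Poisson process.

## 1. The theorem and previous work

We use the definitions of [7], and identify a simple point process $\Xi$ on $\mathbb R^d$ with a random locally finite set. By definition, $\Xi$ is a *Gibbs process* with measurable *conditional intensity* $\kappa(x,\xi)\ge0$ if it satisfies the Georgii–Nguyen–Zessin equation [6]

$$
\mathbb E\sum_{x\in\Xi}h(x,\Xi\setminus\{x\})
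=\int_{\mathbb R^d}\mathbb E\big[h(x,\Xi)\,\kappa(x,\Xi)\big]\,dx
\tag{1}
$$

for every measurable $h\ge 0$. It is *locally stable* with constant $c>0$ if $\kappa\le c$. In [7], $\kappa(x,\xi)$ is written $\lambda(x\mid\xi)$ and $c$ is written $c^*$.

A stationary process has *intensity* $\lambda$ if the expected number of its points in each Borel set $A$ is $\lambda$ times the volume of $A$. Taking $h(x,\xi)=\mathbf 1_A(x)$ in (1), this says that

$$
\mathbb E\,\kappa(x,\Xi)=\lambda\qquad\text{for almost every }x. \tag{2}
$$

**Theorem** (Stucki and Schuhmacher [7, Theorem 2.1]). *Let $\Xi$ be a stationary locally stable Gibbs process with intensity $\lambda$ and local stability constant $c$. Let $g:\mathbb R^d\to[0,1]$ be measurable, with $1-g$ of bounded support, and put $G=\int(1-g(x))\,dx$. Then*

$$
1-\lambda G\;\le\;\mathbb E\prod_{y\in\Xi}g(y)\;\le\;1-\frac{\lambda}{c}\big(1-e^{-cG}\big).
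$$

**The known proof.** The only earlier proof I know is the original one. It obtains the lower bound from the Weierstrass product inequality and Campbell's formula. For the upper bound it uses Stein's method for Poisson process approximation [1], in four steps.

1. Introduce a spatial immigration–death process and quote the solution of its Stein equation [8, Theorem 5.2].
2. Quote a decomposition of that process [8, Theorem 3.5], and combine it with the Poisson generating functional to compute the increments of the solution.
3. Use (1) to obtain an exact comparison with a Poisson process of intensity $\nu$ [7, Proposition 5.1].
4. Bound the remainder by Poisson domination [4], and optimise over $\nu$.

Step 4 reduces to a sign check if one takes $\nu=c$ from the start. That shortened proof still needs Steps 1–3.

The closest related argument I know is due to Davies, Jenssen, Perkins and Roberts [2]. They prove a discrete counterpart of the upper bound, for the probability that a hard-core random independent set in a finite graph is empty, by comparing coefficients of products of polynomials. Their statement does not cover the theorem above.

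**What is new.** The contribution is the proof in Section 2, which dispenses with Stein's method and gives both bounds at once. Beyond the definitions above, it uses only the product rule, differentiation under an expectation, and an integrating factor. Sections 3 and 4 contain by-products and are not needed for the theorem.

The products $P_t$ used below already occur in the remainder term in [7], where they arise from the death process. Deriving a differential inequality for a generating function from a size-bias type identity is also a familiar device in concentration of measure; see, for example, [3].

## 2. The proof

Put $f=1-g$. For $0\le t\le1$, define

$$
P_t(\xi)=\prod_{y\in\xi}\big(1-tf(y)\big)\in[0,1],
\qquad
u(t)=1-\mathbb E\,P_t(\Xi).
$$

Then $u(0)=0$, and we must show that $\frac\lambda c(1-e^{-cG})\le u(1)\le\lambda G$.

Only finitely many factors differ from $1$, so the product rule gives

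$$
-\frac{d}{dt}P_t(\Xi)=\sum_{x\in\Xi}f(x)\,P_t(\Xi\setminus\{x\}).
$$

This lies between $0$ and $\sum_{x\in\Xi}f(x)$, which has finite mean $\lambda G$. We may therefore differentiate under the expectation, and (1) gives

$$
u'(t)=\int f(x)\,\mathbb E\big[\kappa(x,\Xi)\,P_t(\Xi)\big]\,dx. \tag{3}
$$

Since $0\le\kappa\le c$ and $P_t\le1$,

$$
\kappa-c\,(1-P_t)\;\le\;\kappa P_t\;\le\;\kappa .
$$

Inserting this in (3) and using (2), we get

$$
\lambda G-cG\,u(t)\;\le\;u'(t)\;\le\;\lambda G. \tag{4}
$$

The right inequality gives $u(1)\le\lambda G$. The left one says that $e^{cGt}\big(u(t)-\lambda/c\big)$ has nonnegative derivative. Comparing its values at $t=0$ and $t=1$ gives $u(1)\ge\frac\lambda c(1-e^{-cG})$. ∎

## 3. Complements

### 3.1. Non-stationary processes

Stationarity entered only through (2), so the proof also gives the extension stated in [7, Remark 2.2]. Suppose that $\kappa(x,\xi)\le c(x)$, and put

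$$
a=\int f(x)\,\mathbb E\,\kappa(x,\Xi)\,dx,
\qquad
b=\int f(x)\,c(x)\,dx .
$$

If $0<b<\infty$, then (4) becomes $a-bu\le u'\le a$. Hence

$$
1-a\;\le\;\mathbb E\prod_{y\in\Xi}g(y)\;\le\;1-\frac ab\big(1-e^{-b}\big). \tag{5}
$$

Bounded support is unnecessary as long as $b<\infty$. To see this, apply (5) with $f(x)\mathbf 1\{|x|\le n\}$ in place of $f(x)$, and let $n\to\infty$. The integrals converge by monotone convergence, and the expectation converges by bounded convergence.

### 3.2. The exact remainder

The identity that [7] obtains by Stein's method also follows from (3). For any $\nu>0$, equations (2) and (3) give

$$
u'(t)+\nu G\,u(t)=\lambda G-R_\nu(t),
$$

where

$$
R_\nu(t)=\int f(x)\,\mathbb E\big[(\kappa(x,\Xi)-\nu)(1-P_t(\Xi))\big]\,dx .
$$

Multiplying by $e^{\nu Gt}$ and integrating over $[0,1]$ yields

$$
\mathbb E\prod_{y\in\Xi}g(y)
=1-\frac\lambda\nu\big(1-e^{-\nu G}\big)+\int_0^1e^{-\nu G(1-t)}R_\nu(t)\,dt .
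$$

This is [7, Proposition 5.1].

### 3.3. Both bounds are attained

The lower bound is an equality whenever $\Xi$ almost surely has at most one point in $\{g<1\}$, because then $\prod_{y\in\Xi} g(y)=1-\sum_{y\in\Xi} f(y)$. This happens for a hard-core process if $\{g<1\}$ has diameter less than the hard-core distance.

For the upper bound, fix $0\le\lambda\le c$. Let $\Xi$ be a stationary Poisson process of intensity $c$ with probability $\lambda/c$, and empty otherwise. This mixture is stationary with intensity $\lambda$, and it satisfies (1) with

$$
\kappa(x,\xi)=c\,\mathbf 1\{\xi\text{ is infinite}\}.
$$

Indeed, the Poisson component is almost surely infinite and satisfies (1) with $\kappa\equiv c$, which is the Mecke equation [5, Theorem 4.1]. On the empty component, both sides of (1) vanish.

For this process $(\kappa-c)(1-P_t)=0$ almost surely, so $R_c\equiv0$. By Section 3.2, the upper bound is an equality for every $g$.

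## 4. The same argument on a finite set

The method also proves the discrete counterpart mentioned in Section 1, without comparing coefficients.

**Proposition.** *Let $S$ be a random subset of a set $A$ with $\Delta\ge1$ elements, and let $0<p<1$. Suppose that $q_v:=\mathbb P(v\in S\mid S\setminus\{v\})\le p$ almost surely for every $v\in A$. Then, with $m=\mathbb E|S|$,*

$$
\mathbb P(S=\emptyset)\le1-\frac{m}{p\Delta}\big(1-(1-p)^\Delta\big).
$$

*Proof.* For $0\le t\le 1$, with the convention $0^0=1$, put

$$
u=1-\mathbb E(1-t)^{|S|},\qquad
Q_v=(1-t)^{|S\setminus\{v\}|},\qquad
w_v=\mathbb E[\mathbf 1_{\{v\in S\}}Q_v]=\mathbb E[q_vQ_v].
$$

Then $u'=\sum_v w_v$. Since $(1-t)^{|S|}=Q_v-t\mathbf 1_{\{v\in S\}}Q_v$, we also have $\mathbb E(1-Q_v)=u-tw_v$. Taking expectations in $q_vQ_v\ge q_v-p(1-Q_v)$ therefore gives

$$
w_v\ge\mathbb P(v\in S)-p\,(u-tw_v).
$$

Summing over $v$ yields $(1-pt)u'+p\Delta u\ge m$. Thus $(1-pt)^{-\Delta}\big(u-\frac m{p\Delta}\big)$ is nondecreasing. Comparing its values at $t=0$ and $t=1$ proves the claim. ∎

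As an application, let $I$ be a random independent set in a finite $\Delta$-regular graph, chosen with probability proportional to $z^{|I|}$, where $z>0$. Put $p=z/(1+z)$, and let $N(v)$ be the set of neighbours of $v$. Then

$$
\mathbb P(v\in I\mid I\setminus\{v\})=p\,\mathbf 1\{I\cap N(v)=\emptyset\}\le p .
$$

By the tower property, the proposition applies to $S=I\cap N(v)$. For this set, $\mathbb P(S=\emptyset)=\mathbb P(v\in I)/p$.

Let $\alpha$ be the expected fraction of vertices in $I$. By regularity, the average of $\mathbb E|I\cap N(v)|$ over $v$ is $\Delta\alpha$. Averaging the proposition over $v$ therefore gives $\alpha\le p-\alpha\big(1-(1-p)^\Delta\big)$, that is,

$$
\alpha\le\frac{p}{2-(1-p)^\Delta}=\frac{z(1+z)^{\Delta-1}}{2(1+z)^\Delta-1}.
$$

This is the inequality of [2, Theorem 1], which says that $K_{\Delta,\Delta}$ maximises the occupancy fraction among $\Delta$-regular graphs.
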